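# The Hu–Tresser theorems from the intermediate value theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu and Tresser proved two theorems on interval maps whose periods are exactly the powers of 2. A stunted sawtooth map of this type is a limit both of stunted sawtooth maps with positive entropy and of ones with finitely many periods. A multimodal map of this type is, under mild assumptions, infinitely renormalizable. We give short, self-contained proofs of both. The tools are the intermediate value theorem and the pigeonhole principle.

## 1. Statements and previous work

All maps are continuous, $I=[0,1]$, and the period of a point is its least period. A map has *type $2^\infty$* if its set of periods is $\{1,2,4,8,\dots\}$.

### Stunted sawtooth maps

Fix $d\ge1$, and put $\lambda=d+1$ and $c_j=j/\lambda$. Let $S:I\to I$ be either of the two *sawtooth maps*, which send each lap $[c_j,c_{j+1}]$, $0\le j\le d$, affinely onto $I$. A *stunted sawtooth map* is obtained by cutting off the peaks and valleys of $S$ at heights $w_1,\dots,w_d$.

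We use as parameters the half-widths $r_j=|w_j-S(c_j)|/\lambda$ of the resulting plateaus. In these coordinates the parameter space of [HT] is
$$R=\{r\in[0,1/\lambda]^d:\ r_j+r_{j+1}<1/\lambda\ \text{ for }1\le j<d\}.$$
The map $f_r$ is constant on each of the disjoint, possibly degenerate, plateaus $[c_j-r_j,c_j+r_j]$. It equals $S$ outside
$$U_r=\bigcup_{j=1}^d\,(c_j-r_j,\ c_j+r_j).$$

**Theorem A.** *Let $f_r$ have type $2^\infty$. For $\delta>0$ put $r_j^-=\max(r_j-\delta,0)$ and $r_j^+=r_j+\delta$. For all sufficiently small $\delta$, both $r^-$ and $r^+$ lie in $R$, the map $f_{r^-}$ has positive topological entropy, and $f_{r^+}$ has only finitely many periodic points.*

The heights $w_j$ move by at most $\lambda\delta$, so this gives the main result [HT, Theorem 1]. It also gives [HT, Corollary 1]: the set of parameters of type $2^\infty$ has no interior point.

### Renormalization

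A map $f:I\to I$ is *multimodal* if there are points $0=c_0<c_1<\dots<c_{d+1}=1$ such that $f$ is monotone, not necessarily strictly, on each $[c_j,c_{j+1}]$. A nonempty open interval is *wandering* if its iterates are pairwise disjoint and do not converge to a periodic orbit.

A *renormalization interval* of period $p$ is a proper subinterval $J\subset I$ such that $f^p(J)\subset J$ and $J,\dots,f^{p-1}(J)$ have disjoint interiors. The map is *infinitely renormalizable* if it has nested renormalization intervals whose periods tend to infinity and whose lengths tend to zero.

A stricter notion is easier to work with. Call an interval $A$, not necessarily closed, *$p$-cyclic* if
$$f^p(A)\subset A\qquad\text{and}\qquad f^i(A)\cap f^j(A)=\emptyset\ \text{ whenever } i\not\equiv j \pmod p .$$
Every iterate of a $p$-cyclic interval is $p$-cyclic.

**Theorem B.** *Let $f$ be a multimodal map of type $2^\infty$.*

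1. *There are intervals $B_0\supset B_1\supset\cdots$, with $B_k$ being $2^k$-cyclic, which all contain the same point $c\in\{c_1,\dots,c_d\}$ in their interiors.*
2. *If $f$ has no wandering interval, the lengths of $p$-cyclic intervals tend to zero uniformly as $p\to\infty$. In particular, $f$ is infinitely renormalizable.*
3. *If, in addition, $f$ is constant on no nondegenerate interval, the same uniform convergence holds for all renormalization intervals of period $p$.*

Parts 1 and 2 contain [HT, Theorem 2], which also assumes that there are no plateaus and only finitely many periodic attractors. Part 3 gives the shrinking of all periodic intervals, stated in the abstract of the journal version of [HT].

### Previous proofs

The proofs in [HT] rest on two structure theorems. One is Misiurewicz's description of the non-atomic ergodic measures of zero-entropy maps by means of the adding machine [Mi]. The other is Block's characterization of positive entropy by homoclinic points [B1]. These are combined with a local study of the accumulation points of periodic orbits, and with case analyses involving unstable manifolds.

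Clark and Trejo [CT] proved the analogue of Theorem A for analytic and smooth maps with critical points of even order. They quote the sawtooth theorem from [HT] as their starting point. I know of no other published proof of it.

For Theorem B there is a second route. Jiménez López and Snoha [JS1, JS2] showed that a piecewise monotone map of type $2^\infty$ has an infinite $\omega$-limit set. The structure theory of such sets in zero entropy, due to Smítal [Sm] (see also [Ru, Chapter 5]), then supplies nested periodic intervals of periods $2^k$. So I do not claim the removal of hypotheses in Theorem B as a new fact.

### What is new

The contribution is the proofs. Each theorem is reduced to one explicit horseshoe.

- For Theorem A, we take any two nearby periodic points whose orbits avoid the plateaus. The interval between them contains a horseshoe once the plateaus are narrowed (Lemma 2). This one lemma gives both halves of the theorem.
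- For Theorem B, we build a cyclic interval directly from a single periodic orbit (Lemma 3).

The proofs use no invariant measures, adding machines, $\omega$-limit sets, unstable manifolds or kneading theory. They also avoid Sharkovsky's theorem and the theorem that positive entropy forces a horseshoe. No result from the literature is used in proving Theorems A and B.

Several ingredients are classical:

- Lemma 1 is the standard covering argument [BGMY].
- That nearby periodic orbits of an expanding map generate a horseshoe is a familiar principle of hyperbolic dynamics.
- That a plateau meets at most one periodic orbit is noted in [MT, Lemma 5.4].
- The choice of $a,b,z$ in Lemma 3 comes from the usual proofs of Sharkovsky's theorem. The splitting of a periodic *orbit* into two exchanged halves goes back to [B2, LMPY].
- Forming a periodic interval from the iterates of a convex hull is a device also used for $\omega$-limit sets [Sm, Ru].

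## 2. Horseshoes

A *horseshoe* for $f$ is a pair of disjoint compact intervals $K,K'$ such that, for some $N\ge1$, both $f^N(K)$ and $f^N(K')$ contain $K\cup K'$. A horseshoe for an iterate of $f$, or for a restriction of an iterate, is a horseshoe for $f$.

**Lemma 1.** *A map $f:I\to I$ with a horseshoe has positive entropy and a period divisible by $3$. In particular, it does not have type $2^\infty$.*

*Proof.* Put $G=f^N$. We use two consequences of the intermediate value theorem. If the image of a compact interval contains another compact interval, then some compact subinterval maps exactly onto the latter. If the image of a compact interval contains that interval, then the interval contains a fixed point.

By the first fact, each of the $2^n$ words of length $n$ in $K,K'$ is the initial $G$-itinerary of some point. For $\varepsilon<\operatorname{dist}(K,K')$, these $2^n$ points are $(nN,\varepsilon)$-separated under $f$. Hence the entropy is at least $(\log2)/N$.

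Pulling back along $K\to K'\to K'\to K$ and using the second fact gives $x\in K$ with $G(x)\in K'$ and $G^3(x)=x$. The $f$-period of $x$ divides $3N$ but not $N$, so it is divisible by $3$. ∎

## 3. Proof of Theorem A

**Lemma 2.** *Let $r,s\in R$ and $\delta>0$ satisfy $s_j\le\max(r_j-\delta,0)$ for all $j$. If $f_r$ has infinitely many periodic points, then $f_s$ has a horseshoe.*

*Proof.* Each plateau of $f_r$ is mapped to a point, so it meets at most one periodic orbit. Hence infinitely many periodic points have orbits avoiding $U_r$, and these are orbits of $S$. Two such points $p<q$ satisfy $q-p<\delta$. Put $L=[p,q]$, and let $N$ be twice a common multiple of their periods.

Every lap of $S$ maps onto $I$. So for each $x$ we can fix an affine inverse branch $I\to I$ of $S$, of slope $\pm1/\lambda$, that sends $S(x)$ to $x$. Pull $L$ back $N$ times along the orbit of $p$ by these branches. Their composition fixes $p$. It is the square of an affine map, so its slope is $+\lambda^{-N}$. The last pullback is therefore
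$$K=[\,p,\ p+\lambda^{-N}(q-p)\,].$$

Each of the pullbacks is shorter than $\delta$ and contains a point of the orbit of $p$, which lies outside $U_r$. The $\delta$-neighbourhood of $U_s$ is contained in $U_r$, so the pullbacks miss $U_s$. Thus $f_s=S$ on all of them, and $f_s^N(K)=L$.

The same argument at $q$ gives $f_s^N(K')=L$ for
$$K'=[\,q-\lambda^{-N}(q-p),\ q\,].$$
Since $\lambda^{-N}\le1/4$, the intervals $K,K'\subset L$ are disjoint. They form a horseshoe. ∎

*Proof of Theorem A.* Clearly $r^-\in R$. The map $f_r$ has infinitely many periodic points, so $f_{r^-}$ has a horseshoe by Lemma 2. It has positive entropy by Lemma 1.

Every $r_j$ is less than $1/\lambda$. For $d\ge2$ this follows from the definition of $R$, and for $d=1$ it holds because $f_r$ is not constant. So $r^+\in R$ for small $\delta$. If $f_{r^+}$ had infinitely many periodic points, Lemma 2 applied to the pair $(r^+,r)$ would give $f_r$ a horseshoe. This contradicts Lemma 1. ∎

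## 4. Proof of Theorem B

**Lemma 3.** *Let $F$ be a self-map of an interval $J$, not necessarily closed, with no horseshoe. Let $P$ be a periodic orbit of $F$ with more than two points. Then some interval $A\subset J$ meeting $P$ satisfies*
$$F^2(A)\subset A\qquad\text{and}\qquad A\cap F(A)=\emptyset .$$

*Proof.* Let $a$ be the largest point of $P$ with $F(a)>a$, and let $b$ be the next point of $P$ to its right. Then $F(a)\ge b$ and $F(b)\le a$, so $F$ has a fixed point $z\in(a,b)$. Put $g=F^2$ and $L=[a,z]$. Since $F(L)\supset[z,b]$ and $F([z,b])\supset L$, we have
$$g(L)\supset L.\tag{$*$}$$

Let $Q$ be the $g$-orbit of $a$. It has at least two points. Its convex hull $H$ satisfies $g(H)\supset H$, so
$$A=\bigcup_{j\ge0}g^j(H)$$
is an interval containing $a$, with $g(A)\subset A$.

It suffices to show that $z\notin A$. For then $z\notin F(A)$ too, because $F(z)=z$ and $F^2(A)\subset A$. As $a<z<F(a)$, the intervals $A$ and $F(A)$ then lie on opposite sides of $z$.

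Suppose instead that $z\in g^j(H)$. By $(*)$ the intervals $g^k(L)$ increase with $k$. Since $a\in L$, one of them, say $g^k(L)$, contains all of $Q$. Choose $u<v$ in $L$ that $g^k$ sends to the two endpoints of $H$, in either order. Then $g^k([u,v])\supset H$, so $g^{k+j}(y)=z$ for some $y\in[u,v]$.

The $g$-orbits of $u$ and $v$ end in the cycle $Q$, while those of $y$ and $z$ end at the fixed point $z\notin Q$. Hence
$$a\le u<y<v<z .$$
Each of $[u,y]$ and $[v,z]$ has one endpoint of each kind. So each has a $g$-iterate containing both $a$ and $z$, and therefore containing $L$. By $(*)$, all later iterates contain $L$ as well. These two disjoint subintervals of $L$ form a horseshoe, a contradiction. ∎

*Proof of part 1.* By Lemma 1, $f$ has no horseshoe. Fix $n$ and an orbit $P$ of period $2^{n+2}$. We construct intervals
$$I=A_0\supset A_1\supset\dots\supset A_n$$
such that $A_k$ is $2^k$-cyclic and meets $P$.

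Given $A_k$ with $k<n$, put $p=2^k$ and $F=f^p|_{A_k}$. A point of $P\cap A_k$ has $F$-period $2^{n+2-k}>2$. Lemma 3 gives an interval $A\subset A_k$ meeting $P$, with $f^{2p}(A)\subset A$ and $A\cap f^p(A)=\emptyset$.

This interval is $2p$-cyclic. If $i\not\equiv j\pmod p$, then $f^i(A)$ and $f^j(A)$ are disjoint because $A\subset A_k$. If $i\equiv j+p\pmod{2p}$, a common point would have an iterate in $A\cap f^p(A)$, which is empty. Set $A_{k+1}=A$.

The map $f^{2^n}:A_n\to A_n$ has a point of period $4$, so it is not monotone. Hence some iterate $f^i(A_n)$ has a point $c\in\{c_1,\dots,c_d\}$ in its interior. For every $k\le n$, this $c$ is interior to the $2^k$-cyclic interval $f^i(A_k)$.

The same $c$ occurs for infinitely many $n$. So for every $k$ it is interior to some $2^k$-cyclic interval $C_k$. Put
$$B_k=C_0\cap\dots\cap C_k .$$
This interval is mapped into itself by $f^{2^k}$ and lies in $C_k$, so it is $2^k$-cyclic. The $B_k$ are nested and contain $c$ in their interiors. ∎

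*Proof of part 2.* Suppose that there are $p_n$-cyclic intervals $J_n$ with $p_n\to\infty$ and lengths bounded away from zero. After passing to a subsequence, they all contain one nonempty open interval $V$. We show that $V$ is wandering.

Given $i\ne j$, choose $n$ with $p_n>|i-j|$. Then $f^i(V)\cap f^j(V)\subset f^i(J_n)\cap f^j(J_n)=\emptyset$.

Suppose that the orbit of some $x\in V$ converges to a periodic orbit $O$. The orbit of $x$ visits each of $J_n,\dots,f^{p_n-1}(J_n)$ infinitely often, so the closure of each meets $O$. A point lies in the closures of at most three pairwise disjoint intervals, even if degenerate intervals are allowed. Thus $p_n\le3\,\#O$ for all $n$, which is impossible.

So $V$ is wandering, contrary to hypothesis. This proves the uniform convergence. In particular, the lengths of the $B_k$ tend to zero. For large $k$ their closures are nested renormalization intervals of period $2^k$, so $f$ is infinitely renormalizable. ∎

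*Proof of part 3.* Repeat the last argument with renormalization intervals $J_n$. All their iterates are nondegenerate. A point lies in the closures of at most two nondegenerate intervals with disjoint interiors, so again no orbit starting in $V$ converges to a periodic orbit.

The iterates of $V$ have pairwise disjoint interiors, so each $c_j$ is interior to at most one of them. Hence there is $m$ such that $f$ is strictly monotone on $f^i(V)$ for all $i\ge m$. The iterates of the interior of $f^m(V)$ are then open, and therefore pairwise disjoint. That interior is a wandering interval, a contradiction. ∎

**Smooth and polynomial maps.** Theorems 3 and 4 of [HT] are obtained there by combining their Theorem 2 with two quoted results: the absence of wandering intervals, and the finiteness of the number of periodic attractors. They follow from Theorem B in the same way, and only the first of these results is needed.

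For example, a $C^\infty$ interval map has no wandering interval if at each critical point some derivative is nonzero [MMS]. Every such map of type $2^\infty$, and in particular every polynomial interval map of type $2^\infty$, is therefore infinitely renormalizable.
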